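\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[The $(9,5)$-problem in every uniformity]{The Brown--Erd\H{o}s--S\'os $(9,5)$-problem has the same exponent in every uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_r(n,5r-6,5)$ be the largest number of edges in an $r$-uniform hypergraph on $n$ vertices in which no five edges fit inside $5r-6$ vertices. Gowers and Long conjectured that for $r=3$ this quantity is $O(n^{2-c})$ for some $c>0$. We prove that there is a single constant $\gamma$ such that $f_r(n,5r-6,5)=n^{\gamma+o(1)}$ for every fixed $r\geq 3$. In particular, a power saving in any one uniformity is equivalent to the same power saving in all of them.

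We also show that $\gamma>1.726$. For $r \geq 4$, this improves a bound of M\'oricz and Nagy whose exponent tends to $5/3$ as $r$ grows. We do not decide whether $\gamma<2$, but we show that this would imply a power saving for subsets of the triangular lattice without equilateral triangles.
\end{abstract}
\maketitle

\section{Introduction}

An \textit{$r$-graph} is a family of $r$-element sets, called edges. Following Brown, Erd\H{o}s and S\'os \cite{BES}, we write $f_r(n,v,e)$ for the largest number of edges in an $r$-graph on $n$ vertices in which no $e$ edges are contained in a set of $v$ vertices. The best known result about this function is the theorem of Ruzsa and Szemer\'edi \cite{RS} that
\[
n^{2-o(1)} \leq f_3(n,6,3) = o(n^2).
\]

Much less is understood about $f_3(n,9,5)$ and its $r$-uniform counterpart $f_r(n,5r-6,5)$. A random construction from \cite{BES} and a theorem of S\'ark\"ozy and Selkow \cite{SS} give
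\[
n^{3/2} \ll_r f_r(n,5r-6,5) = o(n^2).
\]
In their work on a question of Loh about increasing sequences of triples, Gowers and Long \cite[Conjecture 4.11]{GL} conjectured that $f_3(n,u,u-4) \ll_u n^{2-c(u)}$ for some $c(u)>0$. The case $u=9$ is open.

The problem is governed by two small configurations. An $r$-graph is \textit{linear} if any two of its edges share at most one vertex. In a linear $r$-graph, a \textit{triangle} consists of three edges which meet pairwise in three distinct vertices. A \textit{wicket} consists of two disjoint edges, the \textit{columns}, and three pairwise disjoint edges, the \textit{rows}, such that each row meets each column. A linear $r$-graph with no triangle and no wicket has no five edges on $5r-6$ vertices. Gy\'arf\'as and S\'ark\"ozy \cite{GS} drew attention to the wicket, and Solymosi \cite{So} proved that linear $3$-graphs without it have $o(n^2)$ edges.

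The lower bounds have been improved several times. F\"uhrer and Solymosi \cite{FS} used cap sets in $\mathbb F_3^k$ to build wicket-free linear $3$-graphs with $\Omega(n^{1.544})$ edges. For $f_3(n,9,5)$, the solution-free sets of Hametner and Solymosi \cite{HS} give the exponent $1.5608$, and Vajpeyi obtained $5/3$; see \cite{MN} for this history. The strongest bounds in the literature, due to M\'oricz and Nagy \cite{MN}, are
\begin{equation} \label{eq:MN}
f_3(n,9,5) \gg n^{1.69} \qquad \text{and} \qquad f_r(n,5r-6,5) \gg_r n^{5/3+\epsilon_r} \quad (r \geq 4),
\end{equation}
where $\epsilon_r$ is positive but tends to zero as $r$ grows.

Is the difference between the two bounds in \eqref{eq:MN} real? One might expect so. As $r$ grows, there are more and more ways to place a wicket in an $r$-partite $r$-graph, and excluding each of them could cost a further power of $n$. Our main result shows that this does not happen.

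\begin{theorem} \label{thm:main}
There is a constant $\gamma \leq 2$ such that, for every fixed $r \geq 3$,
\[
n^{\gamma-o(1)} \leq f_r(n,5r-6,5) \ll_r n^{\gamma}.
\]
The lower bound is attained by linear $r$-graphs with no triangle and no wicket.
\end{theorem}

Thus the exponent exists and does not depend on $r$. To prove the case $u=9$ of the Gowers--Long conjecture, it would be enough to obtain a power saving for one value of $r$, however large. In the other direction, every construction for $r=3$, algebraic or not, gives the same exponent for all $r$. We use this to improve \eqref{eq:MN}.

\begin{theorem} \label{thm:numeric}
We have $\gamma>1.726$. Consequently, for every $r \geq 3$,
\[
f_r(n,5r-6,5) \gg_r n^{1.726}.
\]
\end{theorem}

Theorem \ref{thm:numeric} is deduced from a comparison with two additive problems. Let $\omega=e^{2\pi i/3}$, and let $g(R)$ be the largest size of a subset of $\{z \in \mathbb Z[\omega] : |z| \leq R\}$ which does not contain the three vertices of an equilateral triangle. A \textit{cap set} is a subset of $\mathbb F_3^k$ in which $x+y+z=0$ implies $x=y=z$.

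\begin{theorem} \label{thm:equilateral}
We have $g(R) \leq R^{2\gamma-2+o(1)}$. Moreover, every cap set in $\mathbb F_3^k$ has at most $3^{(\gamma-1)k}$ elements.
\end{theorem}

The second statement removes the factor $4/3$ which is lost in the exponent in the corresponding implication for wicket-free systems in \cite{FS}. For fields of order $q \equiv 1 \pmod 3$, a comparison without loss was proved in \cite{MN}. We stress that these results do not decide whether $\gamma<2$.

The proof of Theorem \ref{thm:main} has two steps. We first treat each placement of the wicket separately, and find that only those confined to three parts can cost a power of $n$. We then merge the resulting hypergraphs into one which avoids all placements, while keeping the smallest of their exponents. The merging step is described in Section \ref{sec:combination}, and the individual placements are handled in Section \ref{sec:single}. We prove Theorem \ref{thm:main} in Section \ref{sec:main}, and Theorems \ref{thm:numeric} and \ref{thm:equilateral} in Section \ref{sec:numeric}.

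\subsection*{Asymptotic Notation}
We write $X \ll Y$, $Y \gg X$, $X=O(Y)$ or $Y=\Omega(X)$ when $X \leq CY$ for a constant $C$. Subscripts list the parameters on which $C$ may depend. The uniformity $r$ is always fixed, and $o(1)$ terms may depend on it. We write $[m]=\{1,\dots,m\}$.

\section{Patterns and the Combination Lemma} \label{sec:combination}

We regard an $r$-partite $r$-graph as a set $H \subseteq V^r$. Each part is a copy of $V$, and the edge $t \in H$ has the vertex $t(i)$ in part $i$. We call $|V|$ the \textit{width} of $H$. The width can always be increased by adding isolated vertices.

A \textit{pattern} $P$ is a finite list of equations of the form $t_a(i)=t_b(i)$ in unknown edges $t_1,\dots,t_m$. We say that $H$ is \textit{$P$-free} if every solution with $t_1,\dots,t_m \in H$ has $t_1=\dots=t_m$. So a solution in which some, but not all, of the edges coincide is also forbidden.

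We need two kinds of pattern. For distinct $i,j \in [r]$, the \textit{pair pattern} is
\[
t(i)=t'(i), \qquad t(j)=t'(j).
\]
Next, let $i_1,i_2,i_3 \in [r]$ be distinct, let $j_1,j_2,j_3 \in [r]$ be distinct, and suppose that $i_k \neq j_k$ for each $k$. The corresponding \textit{wicket pattern}, in the unknowns $t,t',u_1,u_2,u_3$, is
\begin{equation} \label{eq:pattern}
u_k(i_k)=t(i_k), \qquad u_k(j_k)=t'(j_k) \qquad (k=1,2,3).
\end{equation}
We picture it as the three arcs $i_k \to j_k$, and call it \textit{cyclic} if these form a directed cycle of length three.

The first part of the next lemma is \cite[Lemma 2.1]{MN}. We include a proof for completeness.

\begin{lemma} \label{lem:reduction}
Let $r \geq 3$.
\begin{enumerate}
\item[(a)] If five edges of a linear $r$-graph cover at most $5r-6$ vertices, then they contain a triangle or form a wicket.
\item[(b)] If $H \subseteq V^r$ is free of all pair patterns and all wicket patterns, then $H$ is linear and has no triangle and no wicket.
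\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that the five edges contain no triangle. Form their bipartite incidence graph, with a black node for each edge and a white node for each vertex they cover. It has $5r$ incidences and at most $5r-1$ nodes, so it contains two distinct cycles. By linearity and the absence of triangles, every cycle has at least four black nodes. The two cycles therefore share at least three nodes, and so their union contains two nodes joined by three internally disjoint paths.

Suppose that $b$ of these two end nodes are black, and that the paths have $n_1,n_2,n_3$ interior black nodes. Then
\[
b+n_1+n_2+n_3 \leq 5, \qquad b+n_k+n_l \geq 4 \quad (k \neq l).
\]
Adding the last three inequalities gives $3b+2(5-b) \geq 12$. Hence $b=2$, and then $n_1=n_2=n_3=1$. So there are edges $t,t'$ which are met by the other three edges $u_1,u_2,u_3$ in six distinct vertices. If $t$ and $t'$ met, they would form a triangle with $u_1$. If two of the $u_k$ met, they would form a triangle with $t$. The five edges therefore form a wicket.

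(b) Freeness of the pair patterns is the same as linearity. In a triangle $t,t',u$, the three intersection vertices lie in different parts, say
\[
t(i)=t'(i), \qquad u(j)=t(j), \qquad u(l)=t'(l).
\]
Taking $(u_1,u_2,u_3)=(t',u,t)$ gives a non-constant solution of the cyclic pattern $i \to j \to l \to i$.

In a wicket with columns $t,t'$ and rows $u_1,u_2,u_3$, let $u_k$ meet $t$ in part $i_k$ and $t'$ in part $j_k$. Since the rows are disjoint, the $i_k$ are distinct, and so are the $j_k$. Since the columns are disjoint, $i_k \neq j_k$. We again have a non-constant solution of a wicket pattern.
\end{proof}

The usual way to avoid several patterns at once is to intersect random copies of hypergraphs which avoid them separately, but this multiplies their densities. The following lemma loses only a boundary term.

\begin{lemma}[Combination Lemma] \label{lem:combination}
Let $P_1,\dots,P_J$ be patterns. Suppose that for each $j \in [J]$ there is a $P_j$-free $r$-partite $r$-graph $H_j$ of width $N$ with at least $M$ edges, where $M$ is a positive integer. Then, for every $L \in \mathbb N$, there is an $r$-partite $r$-graph of width $N^{(L+J)(L+J^2)}$ with $M^{L^2}$ edges which is $P_j$-free for every $j \in [J]$.
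\end{lemma}

We make no claim of novelty for the underlying principle. That several constraints can be met at the rate of the worst one is familiar from the theorem of Gargano, K\"orner and Vaccaro \cite{GKV} on the capacity of a family of graphs. The proof below is a two-dimensional form of the standard argument which examines the first digit at which several words disagree. Delaying a term by one coordinate, so that it can be examined separately, is a device used by Kong, Shangguan and Wang \cite{KSW} for the $(9,6)$-problem.

\begin{proof}
Identify every part of every $H_j$ with $\mathbb Z/N\mathbb Z$ in an arbitrary way, and fix injections $\pi_j:[M] \to H_j$. Put
\[
w_j=(j,j^2) \in \mathbb Z^2, \qquad \Gamma=[L+J] \times [L+J^2], \qquad V=(\mathbb Z/N\mathbb Z)^{\Gamma}.
\]
A \textit{word} is a function $\kappa:[L]^2 \to [M]$. For a word $\kappa$ and a position $p \in \Gamma$, define
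\begin{equation} \label{eq:encoding}
T_{\kappa}[p]=\sum_{\substack{j \in [J] \\ p-w_j \in [L]^2}} \pi_j\big(\kappa(p-w_j)\big) \ \in (\mathbb Z/N\mathbb Z)^r.
\end{equation}
This gives an edge $T_\kappa \in V^r$, whose vertex in part $i$ is $(T_\kappa[p](i))_{p \in \Gamma}$. Let $H$ be the set of all the edges $T_\kappa$.

Fix $j \in [J]$, and let $\kappa_1,\dots,\kappa_m$ be words which are not all equal. Let $D \subseteq [L]^2$ be the non-empty set of positions at which they do not all agree. The linear function $\ell(x,y)=2jx-y$ satisfies
\[
\ell(w_j)-\ell(w_l)=(j-l)^2>0 \qquad (l \neq j).
\]
Choose $p_0 \in D$ with $\ell(p_0)$ as large as possible, and put $p=p_0+w_j \in \Gamma$. For $l \neq j$ we have $\ell(p-w_l)>\ell(p_0)$, and so $p-w_l \notin D$. Hence the $l$th term of \eqref{eq:encoding} is either absent or the same for all $m$ words. It follows that there is some $z \in (\mathbb Z/N\mathbb Z)^r$, independent of $a$, such that
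\begin{equation} \label{eq:extreme}
T_{\kappa_a}[p]=\pi_j\big(\kappa_a(p_0)\big)+z \qquad (a=1,\dots,m).
\end{equation}
Since $p_0 \in D$ and $\pi_j$ is injective, the edges $\pi_j(\kappa_a(p_0))$ of $H_j$ are not all equal.

With $m=2$, this shows that distinct words give distinct edges, so $|H|=M^{L^2}$. Now suppose that $T_{\kappa_1},\dots,T_{\kappa_m}$ is a non-constant solution of $P_j$. By \eqref{eq:extreme}, each equation $T_{\kappa_a}(i)=T_{\kappa_b}(i)$ implies that $\pi_j(\kappa_a(p_0))$ and $\pi_j(\kappa_b(p_0))$ have the same vertex in part $i$. So the edges $\pi_j(\kappa_a(p_0))$ form a non-constant solution of $P_j$ in $H_j$, which is a contradiction.
\end{proof}

The group structure in this proof is only used to cancel $z$. The hypergraphs $H_j$ need not be related to it, or to each other. This is what allows us to feed in an extremal $3$-graph about which nothing is known.

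\section{Avoiding a Single Pattern} \label{sec:single}

\subsection{Cyclic patterns}

Let $h(N)$ be the largest number of edges in a linear $3$-partite $3$-graph of width $N$ with no triangle and no wicket. The constant in Theorem \ref{thm:main} is
\begin{equation} \label{eq:gamma}
\gamma := \sup_{N \geq 2} \frac{\log h(N)}{\log N}.
\end{equation}
A matching gives $h(N) \geq N$ and linearity gives $h(N) \leq N^2$, so $1 \leq \gamma \leq 2$.

\begin{lemma} \label{lem:cyclic}
Let $P$ be a cyclic wicket pattern. For all $N,k \in \mathbb N$, there is a $P$-free $r$-partite $r$-graph of width $N^k$ with $h(N)^k$ edges.
\end{lemma}

\begin{proof}
We may assume that the arcs of $P$ are $1 \to 2 \to 3 \to 1$. We may also assume that $r=3$, since the remaining coordinates can be taken to be constant. Let $H$ attain $h(N)$. Consider a solution of $P$ in $H$, with $t=(x,y,z)$ and $t'=(x',y',z')$. Thus $u_1$ contains $x$ and $y'$, $u_2$ contains $y$ and $z'$, and $u_3$ contains $z$ and $x'$.

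If $t$ and $t'$ are disjoint, then the five edges are distinct and cover at most nine vertices, contradicting Lemma \ref{lem:reduction}(a). If $t$ and $t'$ share exactly one vertex, then by cyclic symmetry we may take $x=x'$, and $t,t',u_2$ form a triangle. Hence $t=t'$ by linearity. Each $u_l$ now shares two vertices with $t$, and so equals $t$. This shows that $H$ is $P$-free.

Finally, regard $H^k$ as a $3$-partite $3$-graph of width $N^k$. A solution in $H^k$ gives a solution in each factor, so $H^k$ is $P$-free as well.
\end{proof}

\subsection{Non-cyclic patterns}

Here we use the following standard form of Behrend's construction \cite{Be}; see also Ruzsa \cite{Ru}.

\begin{lemma} \label{lem:behrend}
Fix an integer $K \geq 2$. As $X \to \infty$, there is a set $D$ of $X^{1-o(1)}$ integers in $[0,X)$ with the following property. If $b_1,b_2,b_3$ are non-zero integers of absolute value at most $K$ with sum zero, then every solution of $b_1x_1+b_2x_2+b_3x_3=0$ in $D$ has $x_1=x_2=x_3$.
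\end{lemma}

\begin{proof}
Fix $k$, and put $m=\lfloor X^{1/k}/K \rfloor$. At least $m^{k-2}/k$ vectors in $\{0,\dots,m-1\}^k$ have the same Euclidean length. Let $D$ be the set of integers whose base $Km$ digits form one of these vectors.

The positive $b_i$ add up to at most $K$, so applying the equation to three digits gives a number of absolute value less than $Km$. A solution in $D$ is therefore a solution digit by digit. One of the three vectors is then a convex combination of the other two with positive weights. As they lie on a sphere, they are equal. Since $|D| \gg_{k,K} X^{1-2/k}$ and $k$ is arbitrary, the lemma follows.
\end{proof}

The next construction is of Ruzsa--Szemer\'edi type: edges are lines, and the parts are indexed by numerical labels. We use the observation of M\'oricz and Nagy \cite[Proposition 2.6]{MN} that the directions of the three rows are collinear when the arcs act on the labels as a dilation. They take cube roots of unity as labels. Since we treat one pattern at a time, we can use an integer dilation whenever the pattern is not cyclic.

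\begin{lemma} \label{lem:noncyclic}
Let $P$ be a pair pattern or a non-cyclic wicket pattern. Then there is a $P$-free $r$-partite $r$-graph of width $N$ with $N^{2-o(1)}$ edges.
\end{lemma}

\begin{proof}
For the pair pattern on $i$ and $j$, let these two coordinates be arbitrary and keep the others constant. This gives $N^2$ edges.

Now let $P$ be a non-cyclic wicket pattern. We first choose $\theta \in \{2,-1\}$ and integers $c_1,\dots,c_r \in [-40,40]$ such that the numbers $a_k:=c_{i_k}$ are distinct and non-zero, and
\[
c_{j_k}=\theta a_k \qquad (k=1,2,3).
\]
The three arcs form a loopless digraph in which all in-degrees and out-degrees are at most one, so there are two cases. If it is a union of vertex-disjoint paths, take $\theta=2$. Label the initial vertices of the paths with different elements of $\{1,3,5\}$, and double the label along each arc. Otherwise it is a cycle of length two together with a disjoint arc. In this case take $\theta=-1$, label the cycle with $1,-1$, and label the arc with $2,-2$. In both cases, give all other indices the label $0$.

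Put $X=\lfloor N/81 \rfloor$, and take $D$ from Lemma \ref{lem:behrend} with $K=3200$. Define
\[
H=\{(x+c_1s,\dots,x+c_rs) : x \in \{0,\dots,X-1\},\ s \in D\}.
\]
All coordinates lie in $(-40X,41X)$, so we may take the width to be $N$. Also $|H|=X|D|=N^{2-o(1)}$.

Consider a solution of \eqref{eq:pattern} in $H$, and let $(x,s)$, $(x',s')$ and $(y_k,s_k)$ be the parameters of $t$, $t'$ and $u_k$. Then
\[
y_k+a_ks_k=x+a_ks, \qquad y_k+\theta a_ks_k=x'+\theta a_ks'.
\]
Subtracting and dividing by $a_k$ gives
\begin{equation} \label{eq:slopes}
(\theta-1)s_k=\theta s'-s+\frac{x'-x}{a_k} \qquad (k=1,2,3).
\end{equation}
Put
\[
b_1=a_1(a_2-a_3), \qquad b_2=a_2(a_3-a_1), \qquad b_3=a_3(a_1-a_2).
\]
These are non-zero integers of absolute value at most $3200$, and $\sum b_k=\sum b_k/a_k=0$. So \eqref{eq:slopes} gives $\sum b_ks_k=0$, and hence $s_1=s_2=s_3$. Since $a_1 \neq a_2$, it follows from \eqref{eq:slopes} that $x=x'$, and then that
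\[
(\theta-1)s_1-\theta s'+s=0.
\]
A second application of the property of $D$ gives $s_1=s'=s$. Finally $y_k=x$ for each $k$, so the five edges are equal.
\end{proof}

\section{Proof of Theorem \ref{thm:main}} \label{sec:main}

\begin{proof}[Proof of the lower bound]
Let $0<\epsilon<1$. By \eqref{eq:gamma}, there is some $N_0 \geq 2$ with $h(N_0) \geq N_0^{\gamma-\epsilon}$. Fix $N=N_0^k$, with $k$ so large that Lemma \ref{lem:noncyclic} provides at least $N^{2-\epsilon} \geq N^{\gamma-\epsilon}$ edges for every pair pattern and every non-cyclic wicket pattern. Lemma \ref{lem:cyclic} provides at least $N^{\gamma-\epsilon}$ edges, with the same width $N$, for every cyclic wicket pattern.

Let $J=J(r)$ be the total number of these patterns, and write
\[
\Phi(L)=(L+J)(L+J^2).
\]
By Lemmas \ref{lem:combination} and \ref{lem:reduction}(b), for every $L$ there is a linear $r$-graph with no triangle and no wicket which has $rN^{\Phi(L)}$ vertices and at least $N^{(\gamma-\epsilon)L^2}$ edges. By Lemma \ref{lem:reduction}(a), it has no five edges on $5r-6$ vertices.

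Given a large $n$, take the largest $L$ with $rN^{\Phi(L)} \leq n$, and add isolated vertices. Since $n<rN^{\Phi(L+1)}$, the number of edges is at least
\[
(n/r)^{(\gamma-\epsilon)L^2/\Phi(L+1)}.
\]
As $n \to \infty$ we have $L \to \infty$ and $L^2/\Phi(L+1) \to 1$. So there are at least $n^{\gamma-2\epsilon}$ edges for all sufficiently large $n$, as required.
\end{proof}

\begin{proof}[Proof of the upper bound]
Consider an $r$-graph with $n$ vertices and $m$ edges, no five of which fit inside $5r-6$ vertices. By taking a random partition, we can pass to an $r$-partite subhypergraph with at least $r!\,m/r^r$ edges. Restrict each of its edges to the first three parts, keeping repetitions. Any five of the resulting triples cover at least ten vertices, since otherwise the original edges would cover at most $9+5(r-3)=5r-6$.

In particular, a pair of vertices lies in at most four of the triples. So each triple shares two or more vertices with at most nine others, and we can greedily keep a tenth of the triples so that they form a linear $3$-graph. This has no wicket, because a wicket covers nine vertices.

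We claim that the triangles containing a given edge $t$ use at most four edges altogether. Suppose not, and take two of these triangles. The first has three edges and six vertices. If the second contributes two new edges, then it contributes at most three new vertices, and we have five edges on at most nine vertices. If it contributes one new edge, then it contributes at most one new vertex. In that case some fifth edge meets $t$ and adds at most two more vertices, with the same outcome. This proves the claim.

Each edge therefore lies in a common triangle with at most three others. Keeping a quarter of the edges greedily destroys all triangles, and so
\[
\frac{r!}{40r^r}\, m \leq h(n) \leq n^{\gamma}.
\]
This completes the proof of Theorem \ref{thm:main}.
\end{proof}

\section{Proof of Theorem \ref{thm:numeric} via Theorem \ref{thm:equilateral}} \label{sec:numeric}

Write $Q(R)=\{z \in \mathbb Z[\omega] : |z| \leq R\}$. A set of complex numbers contains no equilateral triangle if and only if every solution of
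\begin{equation} \label{eq:equilateral}
x+\omega y+\omega^2 z=0
\end{equation}
in the set has $x=y=z$. This equation also appears in \cite[Remark 2.7]{MN}, where a second equation has to be avoided along with it. The second equation degenerates in characteristic three. We replace it by a Behrend condition on another linear form, which costs only a factor $R^{o(1)}$.

\begin{proposition} \label{prop:lattice}
We have $h(|Q(2R)|) \geq g(R)R^{2-o(1)}$.
\end{proposition}

\begin{proof}
Let $S \subseteq Q(R)$ attain $g(R)$. Take $D$ from Lemma \ref{lem:behrend} with $K=2$ and $X=\lfloor R/2 \rfloor$, and put $B=D+\omega D$. Then $B \subseteq Q(R)$, $|B|=R^{2-o(1)}$, and $B$ has no non-trivial three-term arithmetic progression.

For a triple $t=(x,y,z)$, put
\[
\phi(t)=y-\omega x, \qquad \psi(t)=y+\omega x.
\]
Choose $v,v' \in Q(3R)$ independently and uniformly at random. Let $H$ be the set of triples $t=(x,y,-x-y)$ with $x,y \in Q(R)$ such that
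\[
\phi(t) \in S+v \qquad \text{and} \qquad \psi(t) \in B+v'.
\]
Since $\phi(t),\psi(t) \in Q(2R)$, each triple is kept with probability $|S||B|/|Q(3R)|^2$. We can therefore fix $v$ and $v'$ so that $|H| \gg |S||B|$. The set $H \subseteq Q(2R)^3$ is linear, because any two coordinates of an edge determine the third.

When $r=3$, every wicket pattern is cyclic, and exchanging $t$ with $t'$ reverses the cycle. By Lemma \ref{lem:reduction}(b), it is enough to show that $H$ is free of the pattern $1 \to 2 \to 3 \to 1$. Take a solution, and write $t'-t=(d_1,d_2,d_3)$, so that $d_1+d_2+d_3=0$. Then
\[
u_1-t=(0,d_2,-d_2), \qquad u_2-t=(-d_3,0,d_3), \qquad u_3-t=(d_1,-d_1,0).
\]
The values of $\phi$ on these three differences are $d_2$, $\omega d_3$ and $\omega^2d_1$. Since $1+\omega+\omega^2=0$,
\[
\phi(u_1)+\omega\phi(u_3)+\omega^2\phi(u_2)=d_2+d_1+d_3=0.
\]
As $S+v$ has no equilateral triangle, we get $\phi(u_1)=\phi(u_2)$, that is, $d_2=\omega d_3$. Consequently
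\[
\psi(u_1)=\psi(t)+d_2, \qquad \psi(u_2)=\psi(t)-\omega d_3=\psi(t)-d_2.
\]
These two values and $\psi(t)$ form a progression in $B+v'$, so $d_2=0$. Hence $d_3=d_1=0$, and the five edges are equal.
\end{proof}

Next we lift cap sets to the triangular lattice by using them as digits. Digit constructions of this kind are standard for linear equations \cite{Ru}, and K\'arolyi and Solymosi \cite{KS} used Gaussian digits to avoid isosceles right triangles.

\begin{proposition} \label{prop:lift}
If $A \subseteq \mathbb F_3^k$ is a cap set with $|A|=3^{\mu k}$, then $g(R) \gg_k R^{2\mu}$.
\end{proposition}

\begin{proof}
Let $\rho=1-\omega$. Then $|\rho|=\sqrt 3$, $\mathbb Z[\omega]/(\rho) \cong \mathbb F_3$, and $\omega \equiv 1 \pmod{\rho}$. View $A$ as a subset of $\{-1,0,1\}^k$, and for $m \in \mathbb N$ define
\[
S=\Big\{ \sum_{j=0}^{m-1} \rho^j a_j : a_0,\dots,a_{m-1} \in A \Big\} \subseteq \mathbb Z[\omega]^k.
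\]
The digits $a_j$ can be recovered one at a time by reducing modulo $\rho$, so $|S|=|A|^m$. Every coordinate of an element of $S$ has modulus less than $2 \cdot 3^{m/2}$.

Suppose that $x,y,z \in S$ satisfy \eqref{eq:equilateral} and are not all equal. Let $j$ be the first position at which their digits do not all agree. The earlier digits cancel in \eqref{eq:equilateral}. Dividing by $\rho^j$ and reducing modulo $\rho$ shows that the three digits in position $j$ sum to zero in $\mathbb F_3^k$. This contradicts the fact that $A$ is a cap set.

Now let $M=\lceil 6 \cdot 3^{m/2} \rceil$, and define
\[
F(z_0,\dots,z_{k-1})=\sum_{i=0}^{k-1} M^iz_i.
\]
If $F(e)=0$ and every coordinate of $e \in \mathbb Z[\omega]^k$ has modulus less than $M$, then $e=0$. Indeed, the first non-zero coordinate of $e$ would be a multiple of $M$. Applying this to $x-y$ and to $x+\omega y+\omega^2z$, we see that $F$ is injective on $S$ and that $F(S)$ contains no equilateral triangle. Since $F(S) \subseteq Q(M^k)$, we obtain
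\[
g\big(7^k \cdot 3^{km/2}\big) \geq 3^{\mu km}.
\]
For large $R$, the proposition follows by taking the largest $m$ with $7^k \cdot 3^{km/2} \leq R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equilateral}]
By Proposition \ref{prop:lattice} and \eqref{eq:gamma},
\[
g(R)R^{2-o(1)} \leq |Q(2R)|^{\gamma} \ll R^{2\gamma},
\]
which is the first statement. If there is a cap set of size $3^{\mu k}$ in $\mathbb F_3^k$, then Proposition \ref{prop:lift} gives $R^{2\mu} \ll_k R^{2\gamma-2+o(1)}$. Letting $R \to \infty$ with $k$ fixed, we conclude that $\mu \leq \gamma-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:numeric}]
Romera-Paredes et al.\ \cite{RP}, building on constructions of Edel and Tyrrell, showed that for some $k$ there is a cap set in $\mathbb F_3^k$ with at least $2.2202^k$ elements. Theorem \ref{thm:equilateral} therefore gives
\[
\gamma \geq 1+\log_3 2.2202>1.726.
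\]
The bound on $f_r(n,5r-6,5)$ now follows from Theorem \ref{thm:main}.
\end{proof}

\section{Concluding remarks}

The problem which remains is to locate $\gamma$ in the interval $(1.726,2]$. The case $u=9$ of the Gowers--Long conjecture is exactly the statement that $\gamma<2$. By Theorem \ref{thm:equilateral}, it would imply that $g(R) \ll R^{2-c}$ for some $c>0$, and we are not aware of any bound of this strength. On the other hand, a construction showing that $g(R)=R^{2-o(1)}$ would refute the conjecture. It would also give wicket-free linear $r$-graphs with $n^{2-o(1)}$ edges for every $r$, as has been conjectured for $r=3$ (see \cite{So,FS}).

Finally, the Combination Lemma requires all non-constant solutions of a pattern to be excluded, and triangles are among the degenerate solutions of the cyclic patterns. So although our lower bound applies when only the wicket is forbidden, our argument does not show that the exponent in that problem is independent of $r$. We do not know whether allowing triangles can raise the exponent above $\gamma$.

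\begin{thebibliography}{99}

\bibitem{Be} F. A. Behrend, \textit{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. 32 (1946), 331--332.

\bibitem{BES} W. G. Brown, P. Erd\H{o}s and V. T. S\'os, \textit{Some extremal problems on $r$-graphs}, in New Directions in the Theory of Graphs, Academic Press, 1973, 53--63.

\bibitem{FS} J. F\"uhrer and J. Solymosi, \textit{Caps and wickets}, preprint, 2024.

\bibitem{GKV} L. Gargano, J. K\"orner and U. Vaccaro, \textit{Capacities: from information theory to extremal set theory}, J. Combin. Theory Ser. A 68 (1994), 296--316.

\bibitem{GL} W. T. Gowers and J. Long, \textit{The length of an $s$-increasing sequence of $r$-tuples}, Combin. Probab. Comput. 30 (2021), 686--721.

\bibitem{GS} A. Gy\'arf\'as and G. N. S\'ark\"ozy, \textit{The linear Tur\'an number of small triple systems or why is the wicket interesting?}, Discrete Math. 345 (2022).

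\bibitem{HS} P. Hametner and J. Solymosi, \textit{Large solution-free sets via combinatorial degenerations}, arXiv:2609.13972.

\bibitem{KS} G. K\'arolyi and J. Solymosi, \textit{A Salem--Spencer-type construction for large subsets of integer grids with no isosceles right triangles}, arXiv:2607.22828.

\bibitem{KSW} X. Kong, C. Shangguan and X. Wang, \textit{A near-quadratic lower bound for the Brown--Erd\H{o}s--S\'os $(9,6)$-problem}, arXiv:2611.05261.

\bibitem{MN} B. M\'oricz and Z. L. Nagy, \textit{Linear hypergraphs without triangles and wickets via finite geometry}, arXiv:2612.50041.

\bibitem{RP} B. Romera-Paredes et al., \textit{Mathematical discoveries from program search with large language models}, Nature 625 (2024), 468--475.

\bibitem{Ru} I. Z. Ruzsa, \textit{Solving a linear equation in a set of integers I}, Acta Arith. 65 (1993), 259--282.

\bibitem{RS} I. Z. Ruzsa and E. Szemer\'edi, \textit{Triple systems with no six points carrying three triangles}, in Combinatorics (Keszthely, 1976), Colloq. Math. Soc. J\'anos Bolyai 18, North-Holland, 1978, 939--945.

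\bibitem{SS} G. N. S\'ark\"ozy and S. Selkow, \textit{An extension of the Ruzsa--Szemer\'edi theorem}, Combinatorica 25 (2005), 77--84.

\bibitem{So} J. Solymosi, \textit{Wickets in $3$-uniform hypergraphs}, Discrete Math. 347 (2024).

\end{thebibliography}

\end{document}
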